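\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{\mathbf P}
\def\AA{\mathbf A}
\def\LL{\mathbf L}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cO{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Bl}{Bl}

\title{On the L-equivalence of double spinor Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the intersection of two translates of the spinor tenfold in $\PP^{15}$, and $Y$ the intersection of their projective duals. For general translates, Manivel showed that $X$ and $Y$ are non birational Calabi-Yau fivefolds with $([X]-[Y])\LL^7=0$ in the Grothendieck ring of varieties. We prove that $([X]-[Y])\LL^2=0$, for all translates and over any field. The same method gives the optimal exponent, namely one, for dual intersections of two Grassmannians $G(2,5)$ and for the Pfaffian-Grassmannian threefolds. The known exponents were four and six.
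\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Since Borisov's discovery that the class $\LL$ of the affine line is a zero divisor in the Grothendieck ring of varieties \cite{bor}, many pairs of derived equivalent Calabi-Yau varieties have been found to satisfy a relation
$$([X]-[Y])\LL^r=0.$$
Such varieties are called L-equivalent \cite{ks}, and we call the least such $r$ the \emph{exponent} of the pair. It is positive when $X$ and $Y$ are not birational. Kuznetsov and Shinder asked for its meaning \cite[Question 1.8]{ks}, but its value is already hard to find. For Borisov's example, the Pfaffian-Grassmannian threefolds, Martin obtained the bound $6$ \cite{martin}, whose sharpness is left open in \cite[Example 1.4]{ks}. For the double Grassmannians of \cite{bcp,or}, which are intersections of two translates of $G(2,5)\subset\PP^9$, the bound is $4$ \cite[Theorem 1.6]{bcp}. The exponent is known to be one for a degeneration of the Pfaffian-Grassmannian pair \cite{imou1}, and for general dual K3 surfaces of degree $12$ \cite{hl}.

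This note is mainly concerned with the five-dimensional examples of Manivel \cite{man}. Let $\cS\subset\PP\Delta$ be the spinor tenfold, in a half-spin representation of $\Spin_{10}$, and let $\cS^\vee\subset\PP\Delta^\vee$ be its projective dual. Two translates $\cS_1,\cS_2$ of $\cS$ under $\GL(\Delta)$ define the \emph{double spinor varieties}
$$X=\cS_1\cap\cS_2\qquad\mathrm{and}\qquad Y=\cS_1^\vee\cap\cS_2^\vee.$$
According to \cite{man}, for general translates these are smooth Calabi-Yau fivefolds which are deformation, derived and Hodge equivalent, but not birational, and whose exponent is at most $7$. We lower this bound to $2$:
$$([X]-[Y])\LL^2=0.$$
This holds over any field, with no transversality assumption (Theorem \ref{main}). The same relation holds for the normal degenerations of double spinor varieties (Proposition \ref{normal}), for which the construction of \cite[Section 2]{imou2} gives the bound $4$. In dimension three the method gives the best possible result: for the double Grassmannians (Proposition \ref{gpk}) and for the Pfaffian-Grassmannian threefolds (Proposition \ref{pfgr}),
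$$([X]-[Y])\LL=0.$$
We do not decide whether the exponent of a general double spinor pair is one or two. We only show that our method cannot go below two (Proposition \ref{limit}).

\smallskip
The bounds of \cite{martin,bcp,man} come from families of hyperplane sections. We supplement them with families of linear spaces, using three observations.
\begin{enumerate}
\item Two linear spaces of complementary dimensions meet in the same dimension as their orthogonals do.
\item The eight-dimensional quadric parametrizes a family of $\PP^7$'s in $\PP\Delta$. Exactly one passes through each point outside $\cS$, and a $\PP^4$ of them through each point of $\cS$. Their orthogonals behave in the same way with respect to $\cS^\vee$.
\item If a class is killed by some power of $\LL$, then any factor with constant term one can be removed from a polynomial in $\LL$ that kills it.
\end{enumerate}

The ingredients are well known. The first observation underlies the comparison of the two standard resolutions of a determinantal hypersurface. The second is the description of the blowup of $\PP\Delta$ along $\cS$ as a projectivized spinor bundle, see \cite[Proposition 4.1]{kuz}. The relation of \cite{man} is what allows us to use the third. The closest precedent is the work of Hassett and Lai \cite{hl}, who reached the optimal exponent for K3 sections of $\cS$ by means of a Cremona transformation of $\PP^4$.

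\medskip\noindent{\it Conventions}. Varieties are separated schemes of finite type over a field $k$, which is arbitrary until the end of Section \ref{secL}, and is $\CC$ afterwards. Projective spaces parametrize lines, and $[\PP^{-1}]=0$. We constantly use the following standard fact, which follows from spreading out and noetherian induction. If the fiber of a morphism $Z\to T$ over every scheme-theoretic point $t$ is isomorphic to $F\times_k k(t)$, for a fixed variety $F$, then $[Z]=[F][T]$.

\section{Spinor varieties}

The facts in this section are classical, see for example \cite{igusa,kuz,man}. We need them over residue fields of non closed points, so we include short proofs valid over any field.

\subsection{Pure spinors}

Let $E$ be a vector space with basis $e_1,\dots,e_5$ and dual basis $e_1^*,\dots,e_5^*$. Endow $V=E\oplus E^\vee$ with the quadratic form $q(e+\varphi)=\varphi(e)$, and let $b$ be its polarization. A vector $v=e+\varphi$ acts on the exterior algebra $\wedge E$ by
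$$v\cdot x=e\wedge x+\iota_\varphi x.$$
These operators satisfy $v^2=q(v)$ and $vw+wv=b(v,w)$. The transpose of $v$ is the operator $y\mapsto\varphi\wedge y+\iota_ey$ on $\wedge E^\vee$, which we also denote by $v$. The situation is thus symmetric in $E$ and $E^\vee$. The half-spin representations are the sixteen-dimensional spaces
$$\Delta=\wedge^{even}E\qquad\mathrm{and}\qquad\Delta^\vee=\wedge^{even}E^\vee.$$
We write $x=\sum x_Ie_I$ in the monomial basis of $\Delta$.

The annihilator $N(x)=\{v\in V,\ v\cdot x=0\}$ of a non zero spinor is isotropic, since $v^2=q(v)$. The spinor is \emph{pure} when $\dim N(x)=5$. Pure spinors form the spinor varieties $\cS\subset\PP\Delta$ and $\cS^\vee\subset\PP\Delta^\vee$, which are isomorphic to each other.

For an extension $K$ of $k$, let $\Gamma_K$ be the group of parity preserving linear automorphisms $\gamma$ of $\wedge E_K$ such that $\gamma V_K\gamma^{-1}=V_K$. It preserves the dimension of $N(x)$. Transposition exchanges $\Gamma_K$ with the similar group for $E^\vee$.

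\begin{lemma}\label{orbits}
Every non zero $x\in\Delta_K$ is $\Gamma_K$-equivalent to $1$ or to $1+e_{1234}$. In the first case $\dim N(x)=5$, and in the second case $\dim N(x)=1$.
\end{lemma}

\begin{proof}
The group $\Gamma_K$ contains the scalars, $\GL(E_K)$, the exterior multiplications by $1+c\,e_i\wedge e_j$, and the products of an even number of the operators $\sigma_i=e_i+e_i^*$. Up to sign, $\sigma_i$ permutes the monomials $e_I$ by adding $i$ to $I$ or removing it. We may therefore suppose that $x_\emptyset=1$. Multiplication by $1+c\,e_i\wedge e_j$ then adds $c$ to $x_{ij}$ and changes no other coordinate of degree at most two. This reduces us to $x=1+\eta$ with $\eta\in\wedge^4E_K$. Using $\GL(E_K)$ we get $\eta=0$ or $\eta=e_{1234}$.

Clearly $N(1)=E_K^\vee$. If $e+\varphi$ kills $1+e_{1234}$, then $e=0$ by looking at degree one, and $\varphi\in Ke_5^*$ by looking at degree three. So $N(1+e_{1234})=Ke_5^*$.
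\end{proof}

The proof also shows that the open subset $x_\emptyset\ne0$ of $\cS$ is an affine space $\AA^{10}$, made of the spinors $\prod_{i<j}(1+\omega_{ij}e_i\wedge e_j)$. On this chart
\begin{equation}\label{pf}
x_{1234}/x_\emptyset=\Pf(\omega):=\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23}.
\end{equation}
Sixteen translates of this chart cover $\cS$.

\subsection{The spinor bundle}

Let $Q\subset\PP V$ be the quadric $q=0$. For $[v]\in Q$ let
$$A_v=\{x\in\Delta,\ v\cdot x=0\}.$$

\begin{proposition}\label{bundle}
The spaces $A_v$ form a rank eight subbundle of $\Delta\otimes\cO_Q$, and
$$A_v^\perp=\{y\in\Delta^\vee,\ v\cdot y=0\}.$$
The points $[v]\in Q$ such that $\PP A_v$ contains a given $x\in\PP\Delta$ form a $\PP^4$ if $x\in\cS$, and a single point otherwise. The same is true for the spaces $\PP A_v^\perp$ and $\cS^\vee$.
\end{proposition}

\begin{proof}
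We have $v^2=0$, and $vw+wv=1$ for a suitable $w\in V$. So the kernel of $v$ equals its image, both on $\wedge E$ and on $\wedge E^\vee$. In particular the dimensions of its kernels on $\wedge^{even}E$ and $\wedge^{odd}E$ add up to $16$. Both are upper semicontinuous, hence constant on $Q$, and they equal $8$ for $v=e_1$.

The orthogonal of $A_v$ is the image of the transposed map $v:\wedge^{odd}E^\vee\to\Delta^\vee$, which is the kernel of $v$ on $\Delta^\vee$. Finally, the points $[v]$ such that $x\in\PP A_v$ are those of $\PP N(x)\subset Q$. The last claims follow from Lemma \ref{orbits}, applied to $E$ and to $E^\vee$.
\end{proof}

\subsection{Hyperplane sections}

Let $M$ be the open subset of $\cS$ defined by $x_\emptyset+x_{1234}\ne0$.

\begin{proposition}\label{hyp}
Let $y$ be a $K$-point of $\PP\Delta^\vee$ and $H_y$ the corresponding hyperplane. Then $\cS_K-H_y$ is isomorphic to $\AA^{10}_K$ if $y\in\cS^\vee$, and to $M_K$ otherwise. Moreover $[M]=\LL^{10}+\LL^7$.
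\end{proposition}

\begin{proof}
By Lemma \ref{orbits} for $E^\vee$, some element of $\Gamma_K$ transforms the linear form $y$ into $x_\emptyset$ if $y$ is pure, and into $x_\emptyset+x_{1234}$ otherwise. This proves the first assertion.

By (\ref{pf}), the part of $M$ where $x_\emptyset\ne0$ is the complement of $\{\Pf=-1\}$ in $\AA^{10}$. The rest of $M$ is defined by $x_\emptyset=0$, $x_{1234}\ne0$. The operator $\sigma_1\sigma_2\sigma_3\sigma_4$ exchanges these two coordinates up to sign, so it identifies this part with $\{\Pf=0\}\subset\AA^{10}$. Hence
$$[M]=\LL^{10}+[\Pf=0]-[\Pf=-1].$$
Over each non zero value of $(\omega_{12},\omega_{13},\omega_{14})$, both hypersurfaces have fiber $\AA^6$. Over the zero value the first has fiber $\AA^7$ and the second is empty. So their classes differ by $\LL^7$.
\end{proof}

\section{Double spinor varieties}

\subsection{Dual families of linear spaces}

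Let $H$ be a vector space and $T$ a variety. Given two subbundles $\cA,\cB$ of $H\otimes\cO_T$, consider the incidence varieties
$$W=\{(t,x)\in T\times\PP H,\ x\in\PP(\cA_t\cap\cB_t)\},$$
$$W'=\{(t,y)\in T\times\PP H^\vee,\ y\in\PP(\cA_t^\perp\cap\cB_t^\perp)\}.$$

\begin{lemma}\label{dual}
Suppose that $d=\dim H-\operatorname{rk}\cA-\operatorname{rk}\cB\ge0$. Then
$$[W']=\LL^d[W]+[\PP^{d-1}][T].$$
In particular $[W']=[W]$ when $d=0$.
\end{lemma}

\begin{proof}
Let $T_j\subset T$ be the locally closed subset where $\dim(\cA_t\cap\cB_t)=j$. There, $\cA_t^\perp\cap\cB_t^\perp=(\cA_t+\cB_t)^\perp$ has dimension $j+d$. Therefore
$$[W]=\sum_j[T_j][\PP^{j-1}]\qquad\mathrm{and}\qquad[W']=\sum_j[T_j][\PP^{j+d-1}].$$
We conclude since $[\PP^{j+d-1}]=\LL^d[\PP^{j-1}]+[\PP^{d-1}]$.
\end{proof}

The relations obtained in this way contain unwanted polynomial factors, which we remove as follows.

\begin{lemma}\label{cancel}
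Let $\delta$ be a class in the Grothendieck ring such that $\LL^n\delta=0$ for some $n$. If $\LL^mu(\LL)\delta=0$, where $u\in\ZZ[t]$ and $u(0)=1$, then $\LL^m\delta=0$.
\end{lemma}

\begin{proof}
The ring $\ZZ[t]/(t^n)$ acts on the ideal generated by $\delta$, with $t$ acting as $\LL$, and $u$ is invertible in this ring.
\end{proof}

\subsection{L-equivalence}\label{secL}

For $g_1,g_2\in\GL(\Delta)$, let $\cS_i=g_i\cS$ and $\cS_i^\vee=(g_i^t)^{-1}\cS^\vee$. As before $X=\cS_1\cap\cS_2$ and $Y=\cS_1^\vee\cap\cS_2^\vee$. These intersections may be singular, or of excess dimension.

\begin{theorem}\label{main}
For any field $k$ and any $g_1,g_2\in\GL(\Delta)$, the relation
$$([X]-[Y])\LL^2=0$$
holds in the Grothendieck ring of $k$-varieties.
\end{theorem}

\begin{proof}
{\bf Step 1}. We first recover the relation of \cite[Proposition 4.5]{man} in this generality, by the same argument. Let $\Omega\subset\cS_1\times\cS_2^\vee$ be the set of pairs $(x,y)$ with $\langle x,y\rangle\ne0$. By Proposition \ref{hyp}, its fiber over $y\in\cS_2^\vee$ is $\AA^{10}$ if $y\in Y$, and $M$ otherwise. Symmetrically, its fiber over $x\in\cS_1$ is $\AA^{10}$ if $x\in X$, and $M$ otherwise. Thus
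$$[\cS][M]-\LL^7[Y]=[\Omega]=[\cS][M]-\LL^7[X],$$
and $([X]-[Y])\LL^7=0$.

\smallskip\noindent{\bf Step 2}. Now take $H=\Delta$ and $T=Q\times Q$. Let $\cA$ and $\cB$ be the subbundles whose fibers at $([v],[w])$ are $g_1A_v$ and $g_2A_w$. Both have rank eight, so Lemma \ref{dual} gives $[W]=[W']$.

We compute $[W]$ by projecting to $\PP\Delta$. The fiber over $x$ is
$$\PP N(g_1^{-1}x)\times\PP N(g_2^{-1}x).$$
By Proposition \ref{bundle}, this is a point outside $\cS_1\cup\cS_2$, a $\PP^4$ over $\cS_1-X$ and over $\cS_2-X$, and $\PP^4\times\PP^4$ over $X$. Write $[\PP^4]=1+\lambda$, where $\lambda=\LL+\LL^2+\LL^3+\LL^4$. Then
\begin{align*}
[W]&=\big([\PP^{15}]-2[\cS]+[X]\big)+2(1+\lambda)\big([\cS]-[X]\big)+(1+\lambda)^2[X]\\
&=[\PP^{15}]+2\lambda[\cS]+\lambda^2[X].
\end{align*}
The orthogonal of $g_iA_v$ is $(g_i^t)^{-1}A_v^\perp$. By Proposition \ref{bundle} again, the fiber of $W'$ over $y\in\PP\Delta^\vee$ is $\PP N(g_1^ty)\times\PP N(g_2^ty)$. The same computation, with $\cS_i^\vee$ in place of $\cS_i$, yields
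$$[W']=[\PP^{15}]+2\lambda[\cS]+\lambda^2[Y].$$

\smallskip\noindent{\bf Step 3}. Comparing the two expressions, we obtain
$$([X]-[Y])\,\LL^2(1+\LL+\LL^2+\LL^3)^2=0.$$
By Step 1 and Lemma \ref{cancel}, the last factor can be removed.
\end{proof}

\subsection{Normal degenerations}

From now on $k=\CC$. When the two translates come together, a double spinor variety specializes to the zero locus of a section of the normal bundle of $\cS$ \cite[Section 3.1]{man}. These \emph{normal degenerations} also come in pairs. Let $\cS_+$ and $\cS_-$ be the two families of maximal isotropic subspaces of $V$, both isomorphic to $\cS$. A four-form $a\in\wedge^4V^\vee$ defines
$$X_\pm=\{U\in\cS_\pm,\ a_{|U}=0\}.$$

\begin{proposition}\label{normal}
For any $a\in\wedge^4V^\vee$, we have $([X_+]-[X_-])\LL^2=0$.
\end{proposition}

\begin{proof}
For $j=2,4$, let $Z_j^\pm$ be the variety of pairs $P\subset U$, with $\dim P=j$ and $U\in\cS_\pm$, such that the contraction of $a_{|U}$ with $\wedge^jP$ vanishes. If $U\in X_\pm$ there is no condition on $P$. Otherwise $a_{|U}$ is the pullback of a volume form on the quotient of $U$ by a line, and the condition is that $P$ contains this line. Since $[G(j,5)]=[G(j-1,4)]+\LL^j[G(j,4)]$, we get
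\begin{equation}\label{zj}
[Z_j^\pm]=[\cS][G(j-1,4)]+\LL^j[G(j,4)][X_\pm].
\end{equation}
An isotropic four-plane lies in a unique member of each family $\cS_\pm$. So $Z_4^+\simeq Z_4^-$, and $([X_+]-[X_-])\LL^4=0$. This is the argument of \cite[Section 2]{imou2}. By (\ref{zj}) and Lemma \ref{cancel}, it remains to prove that $[Z_2^+]=[Z_2^-]$.

Both varieties map to the variety $OG(2,V)$ of isotropic planes. Stratify the latter by locally closed subsets $O$ over which the orbit map $\SO(V)\to OG(2,V)$ has a section. Over $O$ we can identify $\wedge^2P$ with $\CC$, and the quadratic space $P^\perp/P$ with $\wedge^2B$, where $B=\CC^4$. The contraction of $a$ with $\wedge^2P$ induces a two-form on $P^\perp/P$, that is, an element $m_P$ of $\mathfrak{so}(\wedge^2B)=\mathfrak{sl}(B)$. This two-form vanishes on a maximal isotropic subspace if and only if $m_P$ preserves that subspace.

The maximal isotropic subspaces of $\wedge^2B$ are the $\ell\wedge B$, for $\ell\subset B$ a line, and the $\wedge^2B'$, for $B'\subset B$ a hyperplane. Hence over $O$, one of the varieties $Z_2^\pm$ parametrizes the eigenlines of $m_P$, and the other those of its transpose. Recording the eigenvalue maps both to $O\times\AA^1$. Their fibers over $(P,s)$ are $\PP\ker(m_P-s)$ and $\PP\ker(m_P^t-s)$, which have the same dimension. Stratifying by this dimension gives $[Z_2^+]=[Z_2^-]$.
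\end{proof}

\section{Double mirrors in dimension three}

\subsection{Double Grassmannians}

Let $Gr=G(2,E)\subset\PP(\wedge^2E)$, where $E$ is still five-dimensional. For $g_1,g_2\in\GL(\wedge^2E)$, let $Gr_i=g_iGr$ and $Gr_i^\vee=(g_i^t)^{-1}G(2,E^\vee)$. Suppose that
$$X=Gr_1\cap Gr_2\qquad\mathrm{and}\qquad Y=Gr_1^\vee\cap Gr_2^\vee$$
are smooth threefolds. By \cite[Theorem 1.6]{bcp}, we have $([X]-[Y])\LL^4=0$, and $[X]\ne[Y]$ for general $g_1,g_2$.

\begin{proposition}\label{gpk}
The double Grassmannians satisfy $([X]-[Y])\LL=0$. A general pair has exponent exactly one.
\end{proposition}

\begin{proof}
We apply Lemma \ref{dual} to $H=\wedge^2E$ and $T=\PP E\times\PP E^\vee$. The fibers of $\cA$ and $\cB$ at $([e],[\varphi])$ will be
$$g_1(e\wedge E)\qquad\mathrm{and}\qquad g_2(\wedge^2\ker\varphi).$$
Their dimensions are $4$ and $6$, so $[W]=[W']$.

Let $\omega\in\wedge^2E$ be non zero. The points $[e]$ such that $\omega\in e\wedge E$ form a $\PP^1$ if $\omega$ has rank two, and there are none if $\omega$ has rank four. The points $[\varphi]$ such that $\omega\in\wedge^2\ker\varphi$, that is $\iota_\varphi\omega=0$, form a $\PP^2$ in the first case and a point in the second. So $W$ maps to $Gr_1$, with fiber $\PP^1\times\PP^2$ over $X$ and $\PP^1$ elsewhere:
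$$[W]=(1+\LL)\big([Gr]+(\LL+\LL^2)[X]\big).$$
Orthogonality exchanges the two types of subspaces, since $(e\wedge E)^\perp=\wedge^2(e^\perp)$ and $(\wedge^2\ker\varphi)^\perp=\varphi\wedge E^\vee$. So $W'$ maps to $Gr_2^\vee$, with fiber $\PP^2\times\PP^1$ over $Y$ and $\PP^1$ elsewhere:
$$[W']=(1+\LL)\big([Gr]+(\LL+\LL^2)[Y]\big).$$
Hence $([X]-[Y])\LL(1+\LL)^2=0$, and Lemma \ref{cancel} applies.
\end{proof}

\subsection{The Pfaffian-Grassmannian pair}

Let $F$ be a seven-dimensional vector space, and $R\subset\wedge^2F^\vee$ a general seven-dimensional subspace. In particular $R$ contains no form of rank two. The Pfaffian-Grassmannian threefolds are
$$X=G(2,F)\cap\PP R^\perp\qquad\mathrm{and}\qquad Y=\{\theta\in\PP R,\ \operatorname{rk}\theta=4\}.$$
They satisfy $([X]-[Y])\LL^6=0$ by \cite{martin}, and $[X]\ne[Y]$ by \cite[Example 1.4]{ks}.

\begin{proposition}\label{pfgr}
The Pfaffian-Grassmannian threefolds satisfy $([X]-[Y])\LL=0$. Their exponent is exactly one.
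\end{proposition}

\begin{proof}
Take $H=\wedge^2F$ and $T=\PP F$. Let $\cA$ have fiber $f\wedge F$ at $[f]$, and let $\cB$ be constant with fiber $R^\perp$. Here $d=21-6-14=1$.

The variety $W$ is a $\PP^1$-bundle over $X$. The variety $W'$ consists of the pairs $([f],\theta)$ with $\theta\in\PP R$ and $f\in\ker\theta$. Its fiber over $\theta$ is a $\PP^2$ if $\theta\in Y$, and a point otherwise. Lemma \ref{dual} therefore reads
$$[\PP^6]+(\LL+\LL^2)[Y]=\LL(1+\LL)[X]+[\PP^6].$$
So $([X]-[Y])\LL(1+\LL)=0$, and we conclude by Lemma \ref{cancel}.
\end{proof}

\paragraph{Remark.} Here $W'$ is the graph of a known Cremona transformation of $\PP^6$, defined by the seven Pfaffian cubics; see \cite{sta}.

\section{The minimal exponent}

We return to the double spinor varieties. A general pair $X,Y$ is not birational \cite[Proposition 4.4]{man}, and smooth projective Calabi-Yau varieties with the same class are birational \cite[Proposition 2.2]{ks}. So $[X]\ne[Y]$. Since $X$ and $Y$ have codimension five in $\cS_1$ and $\cS_1^\vee$, Theorem \ref{main} also gives
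$$[\Bl_X\cS_1]-[\Bl_Y\cS_1^\vee]=([X]-[Y])(\LL+\LL^2+\LL^3+\LL^4)=([X]-[Y])\LL.$$
We deduce:

\begin{corollary}
The exponent of a general pair of double spinor varieties is one or two. It is one if and only if the tenfolds $\Bl_X\cS_1$ and $\Bl_Y\cS_1^\vee$ have the same class in the Grothendieck ring.
\end{corollary}

We do not know which case occurs. One could hope to reach exponent one by replacing the spinor bundle with another family of linear spaces. Let us show that this is impossible.

Call a rank $r$ subbundle $\cA\subset\Delta\otimes\cO_T$, with $0<r<16$, \emph{adapted} if
$$[\PP\cA]=\alpha[\PP\Delta]+\beta[\cS]\qquad\mathrm{and}\qquad[\PP\cA^\perp]=\alpha'[\PP\Delta^\vee]+\beta'[\cS^\vee]$$
in the Grothendieck rings of varieties over $\PP\Delta$ and over $\PP\Delta^\vee$, for some $\alpha,\beta,\alpha',\beta'\in\ZZ[\LL]$. The spinor bundle is adapted, with $\beta=\beta'=\lambda$.

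Consider two adapted bundles $\cA_1,\cA_2$, of ranks $r_1,r_2$, on varieties $T_1,T_2$. After exchanging $\Delta$ and $\Delta^\vee$ if necessary, $d=16-r_1-r_2$ is non negative. Lemma \ref{dual}, applied to $g_1\cA_1$ and $g_2\cA_2$ over $T_1\times T_2$, gives a relation in which the coefficients of $[X]$ and $[Y]$ are $\LL^d\beta_1\beta_2$ and $\beta'_1\beta'_2$.

\begin{proposition}\label{limit}
These two coefficients are equal, and divisible by $\LL^2$ in $\ZZ[\LL]$.
\end{proposition}

\begin{proof}
We first establish two properties of an adapted bundle $\cA$ of rank $r$.

\smallskip\noindent{\bf Step 1}: $\LL^8\beta=\LL^r\beta'$. Let $y\in\PP\Delta^\vee$, and set $\epsilon=1$ if $y\in\cS^\vee$ and $\epsilon=0$ otherwise. Compute the class of the preimage of $H_y$ in $\PP\cA$ by projecting to $\PP\Delta$ and to $T$. This gives
$$\alpha[\PP^{14}]+\beta[\cS\cap H_y]=[T][\PP^{r-2}]+\LL^{r-1}(\alpha'+\epsilon\beta').$$
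Subtracting the identities for the two values of $\epsilon$, and using Proposition \ref{hyp}, we get $\LL^7\beta=\LL^{r-1}\beta'$. This is an identity of polynomials, since $\ZZ[\LL]$ embeds in the Grothendieck ring.

\smallskip\noindent{\bf Step 2}: if $r\ge6$, then $\LL$ divides $\beta$. By \cite[Theorem 5.1]{bit}, the Grothendieck group of varieties over a complex variety $B$ is generated by the smooth varieties which are proper over $B$, subject to the blowup relations. So there is a homomorphism $\mu$, from this group for $B=\PP\Delta$ to the free abelian group on the irreducible closed subsets of $\PP\Delta$, which sends a smooth connected proper variety to its image. It kills the multiples of $\LL$, because $Z\times\PP^1$ and $Z$ have the same image. Hence the coefficient of $\cS$ in $\mu[\PP\cA]$ is the constant term of $\beta$.

On the other hand, the class of $T$ over $G(r,\Delta)$ is a combination of classes of smooth proper varieties. So $[\PP\cA]$ is a combination of classes of smooth proper varieties whose images contain a $\PP^{r-1}$. But $\cS$ contains no $\PP^5$: the lines of $\cS$ through a point form a copy of $G(2,5)$, whose linear subspaces have dimension at most three. The coefficient of $\cS$ is therefore zero.

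\smallskip\noindent{\bf Step 3}. By Step 1, $\beta'_1\beta'_2=\LL^d\beta_1\beta_2$. Suppose that $r_1\le r_2$. If $r_1\ge6$, then $\LL^2$ divides $\beta_1\beta_2$ by Step 2. If $r_2\ge10$, then $\LL^2$ divides $\beta_2$ by Step 1. In the remaining case $r_1\le5$ and $r_2\le9$, so $d\ge2$.
\end{proof}

\end{document}
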